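\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\rd}{{\rm d}}
\DeclareMathOperator{\Ker}{Ker}

\title[Secant lines and isotropy of Legendrian varieties]{Secant lines and the isotropy representation of Legendrian varieties}
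\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hwang proved that a nonsingular nonlinear Legendrian variety is a subadjoint variety exactly when its isotropy representation at a general point has a kernel of positive dimension. We give a short proof which needs no fundamental forms and no classification theorem for projective varieties. The bracket of two vector fields, vanishing to the second order at two general points, preserves the line joining these points. This forces the secant line through a general point of the ambient space to be unique. The unique secant line yields a quartic form, and the quartic form yields the simple Lie algebra.
\end{abstract}

\maketitle

\noindent {\sc Keywords.} Legendrian variety, subadjoint variety, isotropy representation, secant line.

\noindent {\sc MSC2020 Classification.} 14M15, 14N05, 53D10

\section{Introduction}\label{s.intro}

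Fix a complex symplectic vector space $(V,\sigma)$ of dimension $2n+2$ with $n\geq 1$. An irreducible subvariety $Z\subset \BP V$ is called {\em Legendrian} when the tangent spaces of its affine cone $\hZ\subset V$ at nonsingular points are Lagrangian subspaces. It is {\em nonlinear} when it is not a linear subspace. The basic nonlinear examples come from simple Lie algebras.

\begin{definition}\label{d.subadjoint}
Let $\fg$ be a complex simple Lie algebra, not of type $A$ or $C$, and let $o$ be a point of the closed adjoint orbit $X^{\fg}\subset\BP\fg$. The stabilizer of $o$ preserves a hyperplane $V^{\fg}\subset T_oX^{\fg}$, on which it acts irreducibly. The orbit of a highest weight line in $\BP V^{\fg}$ is the {\em subadjoint variety} of $\fg$. We use the same name for any variety projectively equivalent to it.
\end{definition}

In type $A$ the corresponding hyperplane is not irreducible, and in type $C$ the stabilizer is transitive on its projectivization. This is why these two types are left out.

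There are many other nonsingular Legendrian varieties (\cite{Br}, \cite{LM}, \cite{Bu07}), and some of them have automorphism groups of positive dimension. Motivated by the study of Fano contact manifolds, Hwang showed that the subadjoint varieties can be recognized by their isotropy representations. The following is Theorem 1.3 of \cite{Hw26}, where it is stated for $n\geq 2$.

\begin{theorem}\label{t.main}
Let $Z\subset\BP V$ be a nonsingular nonlinear Legendrian variety. For $[z]\in Z$, let ${\rm Aut}(Z;[z])\subset{\rm PGL}(V)$ be the group of projective transformations preserving $Z$ and $[z]$, and let
$$\iota_z:{\rm Aut}(Z;[z])\longrightarrow{\rm GL}(T_{[z]}Z)$$
be the isotropy representation. Then $\dim\Ker(\iota_z)\neq 0$ at a general point $[z]\in Z$ if and only if $Z$ is a subadjoint variety.
\end{theorem}

The proof in \cite{Hw26}, which is the only earlier one known to us, goes through the third fundamental form of $Z$. A jet computation shows that this cubic form has a prolongation of a special type. The cubic is then identified by the main theorem of \cite{Hw20}, which depends on the classification of nonsingular varieties with nonzero prolongation (\cite{FH12}, \cite{FH18}). Finally $Z$ is recovered from the cubic, by the rigidity theorem of \cite{HY} in the exceptional cases and by a classification of varieties with many lines in the classical cases.

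Our proof uses none of these results and does not distinguish the classical from the exceptional cases. It works with two general points of $Z$ instead of one, and follows the cycle of implications in the next statement.

\begin{theorem}\label{t.equiv}
For a nonsingular nonlinear Legendrian variety $Z\subset\BP V$, the following are equivalent.
\begin{itemize}
\item[(a)] $\dim\Ker(\iota_z)\neq0$ for a general $[z]\in Z$.
\item[(b)] For a general $(z,w)\in\hZ\times\hZ$, some $Y\in\fsp(V)$ tangent to $\hZ$ satisfies $Yz=z$ and $Yw=-w$.
\item[(c)] A general $p\in V$ equals $z+w$ for exactly one unordered pair of vectors $z,w\in\hZ$.
\item[(d)] $Z$ is a subadjoint variety.
\end{itemize}
\end{theorem}

The new steps are (a)$\Rightarrow$(b) and (b)$\Rightarrow$(c). For the first, $Y$ is the bracket of two vector fields supplied by (a). For the second, each local solution of $p=z+w$ defines a function $\sigma(z,w)$ of $p$. Condition (b) makes any two of these functions Poisson-commute, and the nonsingularity of $Z$ then forces them to agree up to sign.

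Condition (c) says that $Z$ has one apparent double point in the sense of \cite{CMR}. Its equivalence with (d) is a recent result of Ye (Corollary 1.2 of \cite{Ye}). The function $\sigma(z,w)^2$ on secant lines, the relation written below as $D_{zz}=0$, and the passage from a quartic form to a Lie algebra all appear in his work. He connects them through a bound on the degree of the dual variety, a degeneration of $Z$ governed by its third fundamental form, a moving frame computation and a theorem of Kaji and Yasukura. We prove (c)$\Rightarrow$(d) directly, without these tools.

Besides standard facts on algebraic varieties, Hamiltonian vector fields and linear algebraic groups, the only result we quote without proof is the finiteness of the Gauss map. It serves only to show that infinitesimal automorphisms of $Z$ are symplectic.

Section \ref{s.secant} contains the facts on Legendrian varieties that we need. The implications (a)$\Rightarrow$(b), (b)$\Rightarrow$(c) and (c)$\Rightarrow$(d) are proved in Sections \ref{s.bracket}, \ref{s.unique} and \ref{s.quartic}, respectively. The two theorems are deduced at the end of Section \ref{s.quartic}.

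\section{Secant lines and symmetries of Legendrian varieties}\label{s.secant}

We begin with two properties of the addition map $\hZ\times\hZ\to V$ and then turn to infinitesimal automorphisms.

\begin{notation}\label{n.basic}
From now on, $Z\subset\BP V$ is a nonsingular nonlinear Legendrian variety and $M:=\hZ\setminus\{0\}$. For $z\in M$, the tangent space of $M$ at $z$ is a Lagrangian subspace $T_z\subset V$ containing $z$. A dot denotes the derivative along an arc. We fix a Hermitian norm $|\cdot|$ on $V$.
\end{notation}

Since the 1-form $\sigma(z,\rd z)$ vanishes on $M$, we have on $M\times M$
\begin{equation}\label{e.ds}
\rd\big(\sigma(z,w)\big)=\sigma\big(z-w,\ \rd(z+w)\big).
\end{equation}

\begin{lemma}\label{l.estimate}
There is a constant $C$ such that for all $z,w\in\hZ$,
$$|z|\,|\sigma(z,w)|\leq C\,|z+w|^3\quad\mbox{and}\quad|\sigma(z,w)|\leq C\,|z+w|^2.$$
\end{lemma}

\begin{proof}
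A holomorphic arc $x(t)$ in $M$ satisfies $\sigma(x,\dot x)=0$, hence also $\sigma(x,\ddot x)=0$. So for each $z\in M$, the function $\sigma(z,\cdot)$ on $M$ vanishes to order at least three at $z$. Cover the compact subset $\{|z|=1\}$ of the manifold $M$ by finitely many charts. Taylor's formula gives $\delta,C_1>0$ such that
$$|\sigma(z,x)|\leq C_1|z-x|^3\quad\mbox{for } z,x\in\hZ \mbox{ with } |z|=1,\ |z-x|\leq\delta.$$
After enlarging $C_1$, this holds for $|z-x|\geq\delta$ too, because $\sigma(z,x)=\sigma(z,x-z)$. Putting $x=-w$ and rescaling, we get the first inequality. To get the second, multiply the first by the trivial bound $|\sigma(z,w)|=|\sigma(z,z+w)|\leq C_2|z|\,|z+w|$.
\end{proof}

The next fact is known (Proposition 17 of \cite{LM} and its proof), but it follows at once from the estimate.

\begin{lemma}\label{l.dominant}
The addition map $\hZ\times\hZ\to V$ is dominant. In particular, $\hZ$ spans $V$, and $V=T_z\oplus T_w$ for a general $(z,w)\in M\times M$.
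\end{lemma}

\begin{proof}
There are $z,w\in M$ with $\sigma(z,w)\neq0$, for otherwise the span of $\hZ$ would be isotropic and therefore equal to $\hZ$. Suppose that a fiber of the addition map contains a closed irreducible curve through $(z,w)$. By (\ref{e.ds}), $\sigma$ is a nonzero constant on this affine curve. Then the curve is bounded by the first inequality of Lemma \ref{l.estimate}, which is absurd. Thus $(z,w)$ is isolated in its fiber. As $\dim(\hZ\times\hZ)=\dim V$, the map is dominant, and its differential is bijective at a general point.
\end{proof}

\begin{definition}\label{d.h}
Let $\aut(\hZ)$ be the Lie algebra of the subgroup of ${\rm GL}(V)$ preserving $\hZ$. Its elements are the endomorphisms $X$ with $Xz\in T_z$ for all $z\in M$. Set $\fh:=\aut(\hZ)\cap\fsp(V)$. Recall that $X\in\fsp(V)$ means that the bilinear form $\sigma(X\cdot,\cdot)$ is symmetric.
\end{definition}

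Part (i) below is the relation between quadrics and symmetries used by Buczy\'nski in \cite{Bu06}. Part (iii) is also due to him (\cite{Bu07}; see \cite{Hw22} for a short proof). We include the arguments.

\begin{lemma}\label{l.h}
The Lie algebra $\fh$ has the following properties.
\begin{itemize}
\item[(i)] An element $X\in\fsp(V)$ lies in $\fh$ if and only if $\sigma(Xz,z)=0$ for all $z\in M$.
\item[(ii)] For a general $z\in M$, the only $X\in\fh$ with $XT_z=0$ is $X=0$.
\item[(iii)] $\aut(\hZ)=\fh\oplus\C\,{\rm Id}$.
\end{itemize}
\end{lemma}

\begin{proof}
If $Xz\in T_z$, then $\sigma(Xz,z)=0$. Conversely, differentiating $\sigma(Xz,z)=0$ along $M$ gives $\sigma(Xz,T_z)=0$, that is, $Xz\in T_z$. This is (i).

For (ii), the quadratic form $\sigma(Xx,x)$ descends to $V/T_z$ and vanishes on the image of $M$. This image is dense by Lemma \ref{l.dominant}, so $X=0$.

For (iii), take $Y\in\aut(\hZ)$ and define $B\in{\rm End}(V)$ by
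$$\sigma(Bu,v)=\sigma(Yu,v)+\sigma(u,Yv).$$
Since $e^{tY}T_z$ is Lagrangian for all $t$, we have $\sigma(BT_z,T_z)=0$. So $BT_z\subset T_z$ for every $z\in M$. In particular $B\in\aut(\hZ)$, and the tangent space at $e^{tB}z$ is $e^{tB}T_z=T_z$. The Gauss map $[z]\mapsto T_z$ of a nonsingular nonlinear projective variety has finite fibers (Corollary I.2.8 of \cite{Za}). Hence every $z\in M$ is an eigenvector of $B$. As $M$ is irreducible and spans $V$, the endomorphism $B$ is a scalar, and $Y-\frac12B\in\fh$.
\end{proof}

\section{Brackets of vector fields vanishing to the second order}\label{s.bracket}

This section proves (a)$\Rightarrow$(b). For $z\in M$, put
$$\fk_z:=\{X\in\fh\mid Xz=0,\ XT_z\subset\C z\}.$$
If $X\in\fk_z$, then $X^2$ is zero on $T_z$ and on its dual $V/T_z$. Therefore $X^4=0$.

\begin{lemma}\label{l.kernel}
If $\dim\Ker(\iota_z)\neq0$, then $\fk_z\neq0$.
\end{lemma}

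\begin{proof}
A torus in $\Ker(\iota_z)$ acts trivially on $T_{[z]}Z$. By complete reducibility it acts trivially on all jets of functions at $[z]$, hence on $Z$. So it is trivial, because $Z$ is irreducible and spans $\BP V$. Thus the identity component of $\Ker(\iota_z)$ is unipotent, and its Lie algebra contains the class of a nonzero nilpotent $X\in\aut(\hZ)$. Being traceless, $X$ lies in $\fh$ by Lemma \ref{l.h} (iii). Being nilpotent and preserving $\C z$, it kills $z$. It acts trivially on $T_{[z]}Z={\rm Hom}(\C z,T_z/\C z)$, so $XT_z\subset\C z$.
\end{proof}

\begin{proposition}\label{p.bracket}
Suppose that $\fk_z\neq0$ for a general $z\in M$. Then for a general $(z,w)\in M\times M$, there is $Y\in\fh$ with $Yz=z$ and $Yw=-w$.
\end{proposition}

\begin{proof}
The spaces $\fk_z$ form a vector bundle over a dense Zariski open subset of $M$. Choose a nowhere zero holomorphic section $z\mapsto X_z\in\fk_z$ over a small ball $O\subset M$, at each point of which Lemma \ref{l.h} (ii) holds. For $z,w\in O$,
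$$[X_z,X_w]\,z=X_zX_wz\in X_zT_z\subset\C z,$$
and likewise $[X_z,X_w]\,w\in\C w$. When $\sigma(z,w)\neq0$, the two eigenvalues are opposite, because the bracket lies in $\fsp(V)$. Thus it is enough to show that $X_zX_wz$ is not identically zero on $O\times O$. Indeed, a multiple of $[X_z,X_w]$ then serves as $Y$ on a nonempty open subset of $O\times O$, and the set of pairs admitting such a $Y$ is constructible.

Assume on the contrary that
\begin{equation}\label{e.zero}
X_zX_wz=0\quad\mbox{for all }z,w\in O.
\end{equation}
By Lemma \ref{l.h} (ii), we have $X_zT_z=\C z$. Integrating a local vector field, we find an arc $z(t)$ in $O$ such that $X:=X_{z(t)}$ satisfies $X\dot z=z$ for all $t$. Write $\partial_vX\in\fh$ for the derivative of our section in a direction $v\in T_z$. Differentiating $X_zz=0$ gives
\begin{equation}\label{e.first}
(\partial_vX)z=-Xv,\quad\mbox{and in particular}\quad\dot Xz=-z.
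\end{equation}
Now differentiate (\ref{e.zero}) in $w$ along the arc and in $z$ along $v\in T_{z(t)}$, at the point $z=w=z(t)$. We obtain $(\partial_vX)\dot Xz+X\dot Xv=0$. By (\ref{e.first}) and $Xv\in\C z$, this yields
$$X\dot Xv=-Xv=\dot XXv.$$
So $[X,\dot X]\in\fh$ kills $T_{z(t)}$. By Lemma \ref{l.h} (ii), $X$ commutes with $\dot X$ for all $t$.

We finish with an induction like the one in the Kleinecke--Shirokov theorem \cite{Kl}. We claim that the derivatives $z^{(k)}$ of the arc satisfy
$$X^kz^{(k)}=k!\,z\quad\mbox{for all }k\geq0.$$
This is clear for $k=0$. If it holds for $k$, then $X^{k+1}z^{(k)}=0$ for all $t$. Differentiating and using (\ref{e.first}), we get
$$X^{k+1}z^{(k+1)}=-(k+1)\dot XX^kz^{(k)}=(k+1)!\,z.$$
The claim for $k=4$ contradicts $X^4=0$.
\end{proof}

\section{Uniqueness of the secant line through a general point}\label{s.unique}

Next we prove (b)$\Rightarrow$(c), by viewing the two summands of $p=z+w$ as vector fields on an open subset of $V$.

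\begin{proposition}\label{p.unique}
Suppose that for a general $(z,w)\in M\times M$, there is $Y\in\fh$ with $Yz=z$ and $Yw=-w$. Then a general $p\in V$ is a sum of two elements of $\hZ$ in exactly one way, up to their order.
\end{proposition}

\begin{proof}
Existence is Lemma \ref{l.dominant}. A proper closed subset of $\hZ\times\hZ$ cannot dominate $V$. So every decomposition $z+w$ of a general point of $V$ admits an element $Y$ as in the hypothesis and satisfies $V=T_z\oplus T_w$. By the inverse function theorem, any two such decompositions extend to holomorphic decompositions
$$p=z(p)+w(p)=z'(p)+w'(p)$$
with the same properties, for $p$ in a small ball $\Omega\subset V$. The uniqueness of local inverses gives
\begin{equation}\label{e.homog}
z\big(\lambda z(p)+\mu w(p)\big)=\lambda z(p)\quad\mbox{for $\lambda,\mu$ close to $1$,}
\end{equation}
and similarly for the second decomposition. We regard $z,w,z',w'$ as vector fields on $\Omega$. They are homogeneous of degree one by (\ref{e.homog}), so they commute with the Euler vector field $p$.

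By (\ref{e.ds}), the functions $s:=\sigma(z,w)$ and $s':=\sigma(z',w')$ on $\Omega$ have the Hamiltonian vector fields
$$z-w=2z-p\quad\mbox{and}\quad z'-w'=2z'-p.$$
At each $p\in\Omega$, the hypothesis gives $Y\in\fh$ with $z-w=Yp=Y(z'+w')$. Since $\sigma(Y\cdot,\cdot)$ is symmetric, Lemma \ref{l.h} (i) shows that
\begin{equation}\label{e.poisson}
\sigma(z-w,z'-w')=\sigma(Yz',z')-\sigma(Yw',w')=0.
\end{equation}
Thus $s$ and $s'$ Poisson-commute, and their Hamiltonian vector fields commute. It follows that the vector fields $z$ and $z'$ commute. In other words, the derivative of each along the other is the same vector
$$a:=\rd z'(z)=\rd z(z').$$

By (\ref{e.homog}), the flow of $z'$ is $\Phi_t(p)=p+(e^t-1)z'(p)$ for small $t$. It preserves the vector field $z$, so
$$z(\Phi_t(p))=\rd\Phi_t(z(p))=z(p)+(e^t-1)\,a(p).$$
The left side lies in $\hZ$, which is a Zariski closed cone. Hence $\hZ$ contains the linear span of $z(p)$ and $a(p)$. By symmetry, it also contains the span of $z'(p)$ and $a(p)$. At a given point $p$, there are two possibilities.
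\begin{itemize}
\item If $a\neq0$, then $a$ is a nonsingular point of $\hZ$ and $z,z'\in T_a$. Hence $\sigma(z,z')=0$.
\item If $a=0$, then $z=\rd z'(z)+\rd w'(z)=\rd w'(z)\in T_{w'}$. Hence $\sigma(z,w')=0$.
\end{itemize}
So the product of the holomorphic functions $\sigma(z,z')$ and $\sigma(z,w')$ vanishes on $\Omega$. Exchanging $z'$ and $w'$ if necessary, we may assume that $\sigma(z,z')$ vanishes identically. Then (\ref{e.poisson}) becomes
$$0=\sigma(2z-p,2z'-p)=2s'-2s.$$
Thus $s=s'$ on $\Omega$. Their Hamiltonian vector fields are then equal, which gives $z=z'$ and $w=w'$.
\end{proof}

\section{From the unique secant line to the simple Lie algebra}\label{s.quartic}

In the two propositions of this section we assume condition (c) of Theorem \ref{t.equiv}. Together they give a direct proof of Ye's result that $Z$ is then subadjoint.

\begin{proposition}\label{p.quartic}
There is an $\fh$-equivariant symmetric bilinear map $V\times V\to\fh$, $(a,b)\mapsto D_{ab}$, such that
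\begin{equation}\label{e.triple}
D_{ab}c-D_{ac}b=\sigma(a,c)b-\sigma(a,b)c+2\sigma(b,c)a
\end{equation}
for all $a,b,c\in V$. The ideal $\fd\subset\fh$ spanned by its values satisfies $\fd z=T_z$ for every $z\in M$.
\end{proposition}

\begin{proof}
By (c), the function $\sigma(z,w)^2$ is constant on a general fiber of the addition map. So it is a rational function of $z+w$, homogeneous of degree four. This rational function is locally bounded on $V$ by the second inequality of Lemma \ref{l.estimate}, hence is a polynomial. Let $q$ be the symmetric 4-linear form on $V$ with
$$q(p,p,p,p)=12\,\sigma(z,w)^2\quad\mbox{whenever }p=z+w,\ z,w\in\hZ.$$
It is $\fh$-invariant by construction. Replacing $w$ by $tw$ and comparing coefficients, we find
\begin{equation}\label{e.q}
q(z,z,z,w)=0\quad\mbox{and}\quad q(z,z,w,w)=2\sigma(z,w)^2\quad\mbox{for }z,w\in\hZ.
\end{equation}

Define $D_{ab}=D_{ba}\in\fsp(V)$ by
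$$\sigma(D_{ab}x,y)=\sigma(a,x)\sigma(b,y)+\sigma(b,x)\sigma(a,y)-q(a,b,x,y).$$
This is $\fh$-equivariant. The symmetry of $q$ gives (\ref{e.triple}), as well as
\begin{equation}\label{e.swap}
\sigma(D_{ab}x,y)=\sigma(D_{xy}a,b).
\end{equation}

Let $z\in M$. The second equation of (\ref{e.q}) and Lemma \ref{l.h} (i) show that $D_{zz}\in\fh$. The first gives $q(z,z,z,\cdot)=0$, because $\hZ$ spans $V$. Differentiating this along $M$, we get $q(z,z,T_z,\cdot)=0$, and so $D_{zz}T_z=0$. By Lemma \ref{l.h} (ii), $D_{zz}=0$ for general $z\in M$, hence for all $z\in M$. Now (\ref{e.swap}) gives $\sigma(D_{ab}z,z)=0$. Thus $D_{ab}\in\fh$ for all $a,b\in V$.

Finally, fix any $z\in M$. By (\ref{e.swap}), the $\sigma$-orthogonal complement of $\fd z$ is $N:=\{b\in V\mid D_{zb}=0\}$, which contains $z$. For $b,c\in N$, equation (\ref{e.triple}) with $a=z$ reads
$$0=\sigma(z,c)b-\sigma(z,b)c+2\sigma(b,c)z.$$
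Taking $c=z$ shows that $\sigma(z,N)=0$. The equation then reduces to $\sigma(b,c)=0$. So $N$ is isotropic and $\dim\fd z\geq n+1$. Since $\fd z\subset T_z$, we have $\fd z=T_z$.
\end{proof}

The map $D$ makes $V$ a symplectic triple system in the sense of Yamaguti and Asano. The Lie algebra in the next proof is the one attached to such a system in \cite{YA} (see also Theorem 4.4 of \cite{El}). We verify the few properties of it that we need.

\begin{proposition}\label{p.subadjoint}
The variety $Z$ is a subadjoint variety.
\end{proposition}

\begin{proof}
Let $(U,\epsilon)$ be a symplectic vector space of dimension two. For $e,f\in U$, put $\gamma_{ef}:=\epsilon(e,\cdot)f+\epsilon(f,\cdot)e\in\fsl(U)$. On
$$\fg:=\big(\fsl(U)\oplus\fd\big)\oplus(U\otimes V),$$
define a skew-symmetric bracket by the Lie algebra structure of $\fsl(U)\oplus\fd$, its natural action on $U\otimes V$, and
$$[e\otimes a,f\otimes b]:=\sigma(a,b)\gamma_{ef}+\epsilon(e,f)D_{ab}.$$
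The last formula is equivariant, so the Jacobi identity holds when one argument lies in $\fsl(U)\oplus\fd$. Since $\dim U=2$, it remains to check it on triples $f\otimes a$, $e\otimes b$, $e\otimes c$. The cyclic sum $[[f\otimes a,e\otimes b],e\otimes c]+\cdots$ equals
$$\epsilon(f,e)\,e\otimes\big(\sigma(a,b)c+D_{ab}c-2\sigma(b,c)a-\sigma(a,c)b-D_{ac}b\big),$$
which vanishes by (\ref{e.triple}). So $\fg$ is a Lie algebra.

A nonzero ideal $I\subset\fg$ is the sum of its intersections with $\fsl(U)$, $\fd$ and $U\otimes V$, as these are the isotypic components under $\fsl(U)$. If $I\cap\fd\neq0$, then $I\cap(U\otimes V)\neq0$, because $\fd$ acts faithfully on $V$. If $I\cap(U\otimes V)\neq0$, then $I$ contains $U\otimes a$ for some $a\neq0$, and so it contains $[e\otimes a,e\otimes b]=\sigma(a,b)\gamma_{ee}$ for all $e$ and $b$. In every case $I\supset\fsl(U)$. Then $I$ contains $U\otimes V$ and all $D_{ab}$. Therefore $\fg$ is simple.

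The element $h={\rm diag}(1,-1)\in\fsl(U)$ defines a grading $\fg=\fg_{-2}\oplus\cdots\oplus\fg_2$ with
$$\fg_0=\C h\oplus\fd,\qquad\fg_{\pm1}\cong V,\qquad\dim\fg_{\pm2}=1.$$
The stabilizer of the line $\fg_2$ is the parabolic subalgebra $\fp=\fg_0\oplus\fg_1\oplus\fg_2$. So this line is a point $o$ of the closed orbit $X^{\fg}$. The tangent space $T_oX^{\fg}=\fg/\fp$ has the invariant hyperplane $(\fg_{-1}\oplus\fp)/\fp\cong V$, on which $\fp$ acts through its reductive part $\fg_0$. By Proposition \ref{p.quartic}, every orbit of the corresponding connected group in $Z$ is open. Thus $Z$ is a single closed orbit in $\BP V$, hence the orbit of a highest weight line. Its span $V$ is then irreducible, so $\fg$ is not of type $A$. Since $Z\neq\BP V$, it is not of type $C$. By Definition \ref{d.subadjoint}, $Z$ is the subadjoint variety of $\fg$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t.main} and \ref{t.equiv}]
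Lemma \ref{l.kernel} and Proposition \ref{p.bracket} give (a)$\Rightarrow$(b). Proposition \ref{p.unique} gives (b)$\Rightarrow$(c), and Proposition \ref{p.subadjoint} gives (c)$\Rightarrow$(d).

Assume (d) and take any $[z]\in Z$. Then $Z=G/P$, where $G\subset{\rm PGL}(V)$ is a nontrivial semisimple group and $P$ is the parabolic subgroup fixing $[z]$. Choose a Borel subalgebra $\fb\subset{\rm Lie}(P)$ and a highest root vector $X\in\fb$ of a simple factor of ${\rm Lie}(G)$. Then $[X,{\rm Lie}(G)]\subset\fb$. So $X$ acts trivially on $T_{[z]}Z={\rm Lie}(G)/{\rm Lie}(P)$, and $\dim\Ker(\iota_z)\neq0$. This proves (a) and completes the proof of Theorem \ref{t.equiv}. Theorem \ref{t.main} is the equivalence of (a) and (d).
\end{proof}

\begin{thebibliography}{Hw26}

\bibitem[Br]{Br} R. L. Bryant, Conformal and minimal immersions of compact surfaces into the 4-sphere. J. Differential Geom. {\bf 17} (1982), 455--473.

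\bibitem[Bu06]{Bu06} J. Buczy\'nski, Legendrian subvarieties of projective space. Geom. Dedicata {\bf 118} (2006), 87--103.

\bibitem[Bu07]{Bu07} J. Buczy\'nski, Toric Legendrian subvarieties. Transform. Groups {\bf 12} (2007), 631--646.

\bibitem[CMR]{CMR} C. Ciliberto, M. Mella and F. Russo, Varieties with one apparent double point. J. Algebraic Geom. {\bf 13} (2004), 475--512.

\bibitem[El]{El} A. Elduque, The magic square and symmetric compositions II. Rev. Mat. Iberoam. {\bf 23} (2007), 57--84.

\bibitem[FH12]{FH12} B. Fu and J.-M. Hwang, Classification of non-degenerate projective varieties with non-zero prolongation and application to target rigidity. Invent. Math. {\bf 189} (2012), 457--513.

\bibitem[FH18]{FH18} B. Fu and J.-M. Hwang, Special birational transformations of type $(2,1)$. J. Algebraic Geom. {\bf 27} (2018), 55--89.

\bibitem[Hw20]{Hw20} J.-M. Hwang, Prolongations of infinitesimal automorphisms of cubic hypersurfaces with nonzero Hessian (2020).

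\bibitem[Hw22]{Hw22} J.-M. Hwang, Legendrian cone structures and contact prolongations. arXiv:2010.10818.

\bibitem[Hw26]{Hw26} J.-M. Hwang, Characterizing subadjoint varieties among Legendrian varieties. Ann. Inst. Fourier, online first, doi:10.5802/aif.3760.

\bibitem[HY]{HY} J.-M. Hwang and K. Yamaguchi, Characterization of Hermitian symmetric spaces by fundamental forms. Duke Math. J. {\bf 120} (2003), 621--634.

\bibitem[Kl]{Kl} D. C. Kleinecke, On operator commutators. Proc. Amer. Math. Soc. {\bf 8} (1957), 535--536.

\bibitem[LM]{LM} J. M. Landsberg and L. Manivel, Legendrian varieties. Asian J. Math. {\bf 11} (2007), 341--359.

\bibitem[YA]{YA} K. Yamaguti and H. Asano, On the Freudenthal's construction of exceptional Lie algebras. Proc. Japan Acad. {\bf 51} (1975), 253--258.

\bibitem[Ye]{Ye} Y.-G. Ye, Legendrian varieties of codegree four, the curvature quartic and Freudenthal triple systems. arXiv:2612.13558.

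\bibitem[Za]{Za} F. L. Zak, {\em Tangents and secants of algebraic varieties}. Transl. Math. Monogr. {\bf 127}, Amer. Math. Soc., Providence, 1993.

\end{thebibliography}

\end{document}
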